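\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\MM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\Df}{\mathrm{Def}}
\newcommand{\der}{\mathrm D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\rh}{R\mathcal{H}om}

\begin{document}

\title{The six operations in an arbitrary o-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the six Grothendieck operations on o-minimal sheaves over an arbitrary o-minimal structure. The proper direct image is defined for every locally proper morphism of definable spaces, and we prove that no larger class of morphisms is possible. No hypothesis of normality, completability, separatedness or invariance is made. The derived functor of Edmundo and Prelli agrees with ours on all separated locally proper morphisms exactly when the structure has definable Skolem functions. Poincar\'e duality holds for all definable manifolds.
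\end{abstract}

\maketitle

\section{Introduction}

An o-minimal structure $\MM$ provides a category of spaces with many of the finiteness properties of semi-algebraic sets (\cite{vdd}). Sheaves on the o-minimal site (\cite{ejp}) give these spaces a cohomology theory, even when their topology is totally disconnected. Following work of Delfs on semi-algebraic sheaves (\cite{delfs}) and of Kashiwara and Schapira on sub-analytic sheaves (\cite{ks}), Edmundo and Prelli (\cite{ep}) introduced a direct image with proper supports $f_{\wr}$. For its derived functor they proved the projection, universal coefficient, base change and K\"unneth formulas, and Verdier duality.

Their results assume that $\MM$ has definable Skolem functions. They apply to a full subcategory of definable spaces such that:
\begin{itemize}
\item[(A0)] it is stable under products and locally closed subspaces;
\item[(A1)] each open definable subset of an object is a finite union of definably normal open definable subsets;
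\item[(A2)] each object has a definably compact completion in the subcategory.
\end{itemize}
The base change and K\"unneth formulas require in addition that:
\begin{itemize}
\item[(A3)] the compactly supported cohomology of the fibers, with coefficients in any sheaf, is invariant under elementary extensions.
\end{itemize}
The examples given in \cite{ep} lie in expansions of ordered groups or inside definably compact groups, and rest on the invariance theorems of \cite{epinv}. See \cite{cey} for ordered groups with a point at infinity. As noted in \cite{ep}, (A2) already excludes a half-line in an ordered vector space.

The goal of this paper is to remove all these hypotheses and to find the exact range of the formalism. Call a morphism $f:X\to Y$ of definable spaces \emph{locally proper} if every point of $X$ has a definable neighborhood which is proper over an open definable subset of $Y$. Every morphism whose source is Hausdorff and locally definably compact has this property. Let $\der(X)$ be the unbounded derived category of o-minimal sheaves of $A$-modules on $X$.

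\begin{thm}\label{main}
Let $\MM$ be any o-minimal structure and $A$ any nonzero commutative ring.
\begin{enumerate}
\item The categories $\der(X)$ carry a six-functor formalism in which $f_!$ and $f^!$ are defined for all locally proper $f$. The functor $f_!$ is $Rf_*$ if $f$ is proper, and extension by zero if $f$ is an immersion.
\item In any six-functor formalism on these categories with the usual inverse images, every morphism for which $f_!$ is defined is locally proper.
\item If $\MM$ has definable Skolem functions, then $f_!\simeq Rf_{\wr}$ for every separated locally proper $f$. If it does not, then $Rf_{\wr}$ violates base change for the projection of some cell onto its base.
\item If $f$ is a submersion of relative dimension $n$, then $f^!\simeq f^{-1}(\bullet)\otimes\mathcal Or_f[n]$ for a locally free sheaf $\mathcal Or_f$ of rank one.
\end{enumerate}
Statements (1) and (2) extend to locally definable spaces.
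\end{thm}

By (1) and (3), the formulas of \cite{ep} listed above hold for $Rf_{\wr}$ on all Hausdorff locally definably compact spaces, with (A0)--(A3) deleted. After replacing $Rf_{\wr}$ by $f_!$, the assumption on Skolem functions can be deleted too. Part (4) supplies the orientation sheaf of a definable manifold, whose existence is a hypothesis in \cite[Section 4.2]{ep}. The locally definable case was left aside in \cite{ep}.

In topology, the corresponding theory for separated locally proper maps is due to Schn\"urer and Soergel (\cite{ss}). It does not apply to o-minimal spectra, whose fibers are not Hausdorff and whose fiber products are not the topological ones. For the coherence of the six operations we use the general results of Liu--Zheng, Mann and Heyer--Mann (\cite{lz,mann,hm}), stated in Fact \ref{machine}.

Section \ref{prelim} contains the geometry and the model theory. Section \ref{direct} constructs $f_!$ and proves (1)--(3). Section \ref{duality} treats duality. Each section begins with a summary of its arguments and of their sources.

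\section{Preliminaries}\label{prelim}

Throughout, $\MM=(M,<,\dots)$ is an o-minimal structure in the sense of \cite{vdd}, so its order is dense without endpoints. Definable means definable with parameters.

Put $I=M\cup\{-\infty,+\infty\}$. Placing a further copy of $M$ on each side of $I$ gives an o-minimal structure, with all the definable sets induced by $\MM$, in which $I$ is a closed bounded interval. (The same device is used in \cite{cey}.) So cell decomposition and dimension theory apply to definable subsets of $I^n$.

We let $\Df$ be the category of spaces glued along open definable subsets from finitely many definable subsets of powers of $I$, with continuous definable maps. It has finite limits. The usual definable spaces, with charts in powers of $M$, form a full subcategory stable under finite limits, so a six-functor formalism on $\Df$ restricts to them. A \emph{chart} of $X$ is an isomorphism $\varphi$ from an open definable $U\subseteq X$ onto a definable subset of some $I^n$.

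\subsection{Extended summary}

The arguments of \cite{ep} extend sections from a fiber to a neighborhood of it, and for this they need normality. We proceed differently. Lemma \ref{devissage} reduces cohomological statements to constant sheaves on the closure of one type. It uses a minimal closed subset, in the style of the standard arguments on spectral spaces (compare \cite{gabber} and \cite[Tag 0A3G]{stacks}). Lemma \ref{chow}, modeled on Chow's lemma, then moves that type into some $Y\times I^n$.

It remains to understand how the closure of a type meets a fiber of $Y\times I\to Y$. The key point is that this intersection is convex (Proposition \ref{convex}). We deduce this from the fact that a complete type stays connected when cut by a box. The passage from coordinate slices to boxes is borrowed from the theory of monotone sets of Basu, Gabrielov and Vorobjov (\cite{bgv}).

\subsection{Spectra and sheaves}

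The o-minimal spectrum $\tilde X$ is the set of types on $X$, that is, of ultrafilters of definable subsets. Its topology is generated by the sets $\tilde U$ with $U$ open and definable. We recall its basic properties (see \cite[Section 2]{ejp}).

The space $\tilde X$ is spectral. Its constructible subsets are the spectra $\tilde C$ of the definable subspaces $C\subseteq X$. We omit the tilde on morphisms, and we have $f(\tilde C)=\tilde{f(C)}$. The closure $\bar\xi$ of a point $\xi$ is the intersection of the $\tilde Z$ with $Z\in\xi$ closed. ``By compactness'' will refer to the constructible topology.

Put $\dim\xi=\min\{\dim C:C\in\xi\}$. The frontier of a nonempty definable set has smaller dimension, so $\dim\xi$ drops under proper specialization. Hence $\tilde X$ has Krull dimension at most $\dim X$.

\begin{fact}[{\cite{sch}, \cite[Tags 01FF, 0A37, 0A3G]{stacks}}]\label{spectral}
Let $T$ be a spectral space.
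\begin{enumerate}
\item $H^k(T;\bullet)$ commutes with filtered colimits.
\item If $(T_i)$ is a downward directed family of pro-constructible subsets, then $H^k(\bigcap T_i;F)=\varinjlim H^k(T_i;F)$.
\item $H^k(T;F)=0$ if $k$ exceeds the Krull dimension of $T$.
\end{enumerate}
\end{fact}

Fix a commutative ring $A\neq0$. A sheaf on $X$ is a sheaf of $A$-modules on $\tilde X$, and $\der(X)$ is the unbounded derived $\infty$-category of such sheaves. Tensor products are derived. For $C$ locally closed, $F_C$ is the extension by zero of the restriction of $F$ to $\tilde C$.

By Fact \ref{spectral}, $\der(X)$ is left complete, and every $Rf_*$ has bounded cohomological amplitude and preserves colimits. A morphism between exact functors of bounded amplitude is an isomorphism as soon as it is one on sheaves. We use this without further comment.

A \emph{skyscraper} is a sheaf $L_{\bar\xi}$, where $L$ is an $A$-module and $\xi$ is a point. It is the direct image of $L$ from $\{\xi\}$. So it is flabby, and $Rf_*L_{\bar\xi}=L_{\bar{f(\xi)}}$.

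\begin{lem}\label{devissage}
Let $T$ be a spectral space. Let $(H^k)_{k\in\mathbb Z}$ be a cohomological $\delta$-functor from sheaves on $T$ to $A$-modules which commutes with filtered colimits, with $H^k=0$ for $k\ll0$. If all $H^k$ vanish on skyscrapers, then all $H^k$ vanish.
\end{lem}

\begin{proof}
By induction assume $H^{k-1}=0$, so that $H^k$ is left exact. Suppose $0\neq s\in H^k(F)$. For a chain of closed sets $Z_i$ we have $F_{\bigcap Z_i}=\varinjlim F_{Z_i}$. By Zorn's lemma there is therefore a minimal closed $Z$ such that $s$ has nonzero image in $H^k(F_Z)$. Replace $F$ by $F_Z$.

The set $Z$ is nonempty. If $Z=Z_1\cup Z_2$ with $Z_1,Z_2$ closed, then $F$ injects into $F_{Z_1}\oplus F_{Z_2}$, so by minimality one $Z_i$ equals $Z$. Thus $Z=\bar\xi$ for some $\xi$.

Let $L$ be the stalk of $F$ at $\xi$, and let $G$ be the kernel of $F\to L_{\bar\xi}$. Then $s$ comes from $H^k(G)$. Every local section of $G$ has support contained in a closed subset of $Z$ which misses $\xi$. Now $G$ is the filtered union of its subsheaves generated by finitely many local sections. So $s$ comes from $H^k(G')$ for some $G'\subseteq G$ supported on a closed $Z'\subsetneq Z$. The map $G'\to F_{Z'}$ is injective, so $s$ has nonzero image in $H^k(F_{Z'})$. This contradicts minimality.
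\end{proof}

To show that a morphism of functors is an isomorphism, we will apply this lemma to the cohomology of the stalks of its cone.

\subsection{Proper and locally proper morphisms}

An \emph{immersion} is an isomorphism onto a locally closed definable subspace. Every diagonal $X\to X\times_YX$ is an immersion, since charts are Hausdorff. A morphism is \emph{separated} if its diagonal is a closed immersion. It is \emph{closed} if it takes closed definable sets to closed sets. It is \emph{proper} if it is separated and all its base changes in $\Df$ are closed. Proper morphisms are stable under composition and base change.

\begin{lem}\label{compact}
The morphism $I\to\pt$ is proper. So is $K\to\pt$ for every Hausdorff definably compact $K$.
\end{lem}

\begin{proof}
In $K$, every downward directed definable family of nonempty closed sets has a common point. For $K=I$, take the supremum of the minima. In general this is \cite[Theorem A]{ag}.

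Let $Z\subseteq Y\times K$ be closed and definable, and let $y$ lie in the closure of its projection to $Y$. Let $Q$ range over the box neighborhoods of $y$ in a chart. The closures of the projections of $Z\cap(Q\times K)$ to $K$ have a common point $k$, and then $(y,k)\in Z$.
\end{proof}

\begin{nrmk}
Conversely, a space $X$ proper over a point is definably compact: project to $I$ the closure in $I\times X$ of the graph of a curve. Allowing $I$ as a test space takes care of curves with unbounded domain. So properness has the meaning with which it is used in \cite{ep}. Under (A2) the additional test spaces make no difference. Indeed, if $X'$ is a definably compact completion of $X$, then with either convention $f:X\to Y$ is proper if and only if its graph is closed in $X'\times Y$.
\end{nrmk}

By analogy with algebraic geometry, call $f:X\to Y$ \emph{quasi-projective} if it is an immersion $X\to Y\times I^n$ followed by the projection. Call it \emph{projective} if the immersion can be taken closed. Both classes are stable under composition and base change. Projective morphisms are proper by Lemma \ref{compact}. A proper quasi-projective morphism is projective, because the immersion is then the composite of the closed maps $X\to X\times I^n\to Y\times I^n$.

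\begin{defn}
A morphism $f:X\to Y$ is \emph{locally proper} if for every $x\in X$ there are a definable neighborhood $K$ of $x$ and an open definable $V\supseteq f(K)$ such that $K\to V$ is proper.
\end{defn}

For a chart $\varphi:U\to I^n$ of $X$ and $u\in U$, write $u^*=(f(u),\varphi(u))$. Then $u\mapsto u^*$ is an isomorphism onto a definable subspace $U^*\subseteq Y\times I^n$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose that $f$ is separated and that $(x,z)\in X\times I^n$ lies in the closure of the graph of $\varphi$. If $(f(x),z)=u^*$ with $u\in U$, then $x=u$.
\end{itemize}
Indeed, every neighborhood of $(x,u)$ in $X\times_YX$ then meets the diagonal.

\begin{lem}\label{locproper}
For $f:X\to Y$ the following are equivalent:
\begin{enumerate}
\item $f$ is locally proper.
\item For every chart $\varphi:U\to I^n$, the set $U^*$ is locally closed in $Y\times I^n$.
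\item $X$ has a finite cover by open definable subsets which are quasi-projective over $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (2) implies (3). Assume (3), and let $x$ lie in an open $U\subseteq X$ which is locally closed in $Y\times I^n$. Choose a neighborhood $V\times Q$ of $x$, with $V$ open definable and $Q$ a closed box, in which the trace $K$ of $U$ is closed. Then $K\to V$ is projective. This gives (1).

Assume (1). Let $x\in U$, and take $K,V$ as in the definition. Let $\Gamma$ be the closure in $K\times I^n$ of the graph of $\varphi_{|K\cap U}$. It is the union of that graph and of the closed set $\Gamma'=\Gamma\cap((K\setminus U)\times I^n)$. The map $e=f\times\id:K\times I^n\to V\times I^n$ is closed. So $e(\Gamma')$ and $e(\Gamma)=(K\cap U)^*\cup e(\Gamma')$ are closed. By $(*)$ for $K\to V$ we have $x^*\notin e(\Gamma')$. Hence $(K\cap U)^*$ is closed near $x^*$. Since it coincides with $U^*$ near $x^*$, we get (2).
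\end{proof}

By (3), locally proper morphisms are stable under composition and base change, and they include all immersions. Factoring $f$ through its graph, we see that $f:X\to Y$ is locally proper whenever $X\to\pt$ is. With Lemma \ref{compact} this shows that \emph{every morphism with Hausdorff locally definably compact source is separated and locally proper}.

\begin{lem}\label{chow}
Let $f:X\to Y$ be separated and locally proper, and let $\xi\in\tilde X$. There are a projective morphism $\pi:X'\to X$ and a point $\xi'\in\tilde{X'}$ such that $\pi(\xi')=\xi$ and $f\circ\pi$ is quasi-projective.
\end{lem}

\begin{proof}
Fix a finite atlas. Let $\varphi_i:U_i\to I^{n_i}$, $1\le i\le k$, be those of its charts with $U_i\in\xi$. Let $W\in\xi$ be obtained from $U_1\cap\dots\cap U_k$ by removing the other charts. Then $\bar W\subseteq U_1\cup\dots\cup U_k$.

Put $n=\sum n_i$. Let $X'\subseteq X\times I^n$ be the closure of the graph of $(\varphi_1,\dots,\varphi_k)_{|W}$, and let $\pi$ be the projection to $X$. Its image contains $W$, so $\xi$ lifts. We show that
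$$h:X'\to Y\times I^n,\qquad (x,z_1,\dots,z_k)\mapsto(f(x),z_1,\dots,z_k)$$
is an immersion.

By Lemma \ref{locproper}, $U_i^*$ is a closed subset of an open definable subset of $Y\times I^{n_i}$. Let $O_i$ be the preimage of that open set in $Y\times I^n$. Take $(x,z)\in X'$. If $x\in U_i$, then $z_i=\varphi_i(x)$, so $h(x,z)\in O_i$. Conversely, suppose $h(x,z)\in O_i$. The point $(f(x),z_i)$ lies in the closure of $U_i^*$, hence in $U_i^*$, and $(*)$ gives $x\in U_i$. Thus $h^{-1}(O_i)=\pi^{-1}(U_i)$.

This set is closed in $\{(x,z)\in U_i\times I^n:z_i=\varphi_i(x)\}$. The map $f\times\id$ identifies the latter with the closed subset $U_i^*\times\prod_{j\ne i}I^{n_j}$ of $O_i$. So $h$ is a closed immersion over each $O_i$, and the $O_i$ cover its image.
\end{proof}

\subsection{Fibers and closures of types}

In the next lemma the empty set counts as connected.

\begin{lem}\label{boxes}
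Let $\bS$ be an elementary extension of $\MM$, let $M\subseteq B\subseteq S$, and let $\xi$ be a complete type over $B$ on $I^n$. Let $Q\subseteq I(\bS)^n$ be defined by finitely many inequalities $x_i\le t$ or $x_i\ge t$ with $t\in I(\bS)$. Then the set $\Sigma(\xi,Q)$ of types over $S$ which extend $\xi$ and contain $Q$ is a connected subset of the spectrum of $I(\bS)^n$.
\end{lem}

\begin{proof}
We use induction on the number of inequalities, for all $B$ and $\xi$ at once.

Suppose there are none. Then $\Sigma(\xi,Q)$ is the directed intersection of the sets $\tilde{C(\bS)}$, where $C$ ranges over the $B$-definable cells in $\xi$. It is quasi-compact, so a disconnection of it would be cut out by two open $\bS$-definable sets. By compactness these would disconnect some $C(\bS)$. But cells are definably connected.

For the inductive step write $Q=Q'\cap\{x_i\le t\}$, the other case being symmetric. Put $Q''=Q'\cap\{x_i\ge t\}$. The sets $\Sigma(\xi,Q)$ and $\Sigma(\xi,Q'')$ are closed in their union $\Sigma(\xi,Q')$, which is connected by induction.

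If $\xi\cup\{x_i=t\}$ is consistent, it generates a complete type $\xi_t$ over $B\cup\{t\}$. Indeed, on $x_i=t$ a formula $\psi(x,t)$ is equivalent to $\psi(x,x_i)$, which $\xi$ decides. So the intersection of our two sets is either empty or equal to $\Sigma(\xi_t,Q')$, and it is connected by induction. Two closed sets with connected union and connected intersection are both connected.
\end{proof}

Let $p:Y\times I\to Y$ be the projection. Let $\alpha\in\tilde Y$, and let $a$ realize $\alpha$ in a sufficiently saturated elementary extension $\bS$. The fiber $\Lambda_\alpha=p^{-1}(\alpha)$ in the spectrum is the set of types on $I$ over $M\cup\{a\}$.

Let $B_\alpha\subseteq I(\bS)$ be the set of values $h(a)$ of $\MM$-definable functions $h$ into $I$. By o-minimality, $\Lambda_\alpha$ is the linearly ordered set formed by the elements of $B_\alpha$ and the cuts between them. Without Skolem functions, $B_\alpha$ need not be densely ordered.

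The closed subsets of $\Lambda_\alpha$ are the intersections of finite unions of intervals $[c,d]$ with $c,d\in B_\alpha$. Indeed, the fiber at $a$ of a closed definable set is such a finite union. Conversely, a definable function $h$ is continuous on some $C\in\alpha$. The conditions $x\le h(y)$ and $x\geq h(y)$ then define closed subsets of $C\times I$, whose spectrum contains $\Lambda_\alpha$.

\begin{lem}\label{acyclic}
Let $K\subseteq\Lambda_\alpha$ be nonempty, closed and convex.
\begin{enumerate}
\item Suppose no element of $B_\alpha$ lies strictly between two points of $K$. Then $K$ is an element of $B_\alpha$ or the closure of a cut. The closure of a cut consists of the cut and the elements of $B_\alpha$ adjacent to it.
\item For every $A$-module $L$, the map $L\to R\Gamma(K;L)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Between two cuts there is an element of $B_\alpha$, and between two elements of $B_\alpha$ there is a cut. So $K$ is an element of $B_\alpha$, or it contains exactly one cut and its other points are adjacent to that cut. Now use the description of the closed sets.

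(2) Let $C(K)$ be the cone of the map, and suppose $0\ne s\in H^kC(K)$. A chain of nonempty closed convex sets has nonempty intersection. By Fact \ref{spectral}(2) and Zorn's lemma, we may assume that $s$ vanishes on every smaller nonempty closed convex set.

Suppose that $b\in B_\alpha$ lies strictly between two points of $K$. Then $K_{\le b}$ and $K_{\ge b}$ are smaller closed convex sets which cover $K$ and meet in one point. Mayer--Vietoris gives $C(K)\simeq C(K_{\le b})\oplus C(K_{\ge b})$, a contradiction. So $K$ is irreducible by (1). But then $C(K)=0$.
\end{proof}

For $f:X\to Y$, $\xi\in\tilde X$ and $\alpha\in\tilde Y$, put
$$K_f(\xi,\alpha)=\bar\xi\cap f^{-1}(\alpha).$$
If $f$ is closed, this set is nonempty exactly when $\alpha\in\bar{f(\xi)}$. Indeed, in that case $\tilde Z$ meets $f^{-1}(\alpha)$ for every closed $Z\in\xi$, and compactness applies.

\begin{prop}\label{convex}
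For $p:Y\times I\to Y$, every set $K_p(\xi,\alpha)$ is convex in $\Lambda_\alpha$.
\end{prop}

\begin{proof}
If the set is nonempty, a chart containing $\alpha$ also contains $p(\xi)$. So assume $Y\subseteq I^m$, and regard $\xi$ as a type on $I^{m+1}$ with last coordinate $x$. For $t\in I(\bS)$, the type of $(a,t)$ lies in $\bar\xi$ if and only if $(a,t)$ lies in the closure of $C(\bS)$ for every $C\in\xi$.

Suppose that this holds for $t_1$ and $t_2$, and let $t_1<t<t_2$. Let $Q\subseteq I(\bS)^m$ be a closed box which is a neighborhood of $a$. By compactness, $\Sigma(\xi,Q\times I(\bS))$ meets both of the open sets $x<t$ and $x>t$. By Lemma \ref{boxes} it also meets $x=t$. Hence $C(\bS)$ meets $Q\times\{t\}$ for every $C\in\xi$. As $Q$ was arbitrary, the type of $(a,t)$ lies in $\bar\xi$.
\end{proof}

Skolem functions will enter only through the following refinement.

\begin{prop}\label{local}
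Suppose that $\MM$ has definable Skolem functions, and let $p:Y\times I^n\to Y$ be the projection. Then every nonempty $K=K_p(\xi,\alpha)$ has exactly one closed point.
\end{prop}

\begin{proof}
A nonempty spectral space has a closed point, so we prove uniqueness.

Let $n=1$ and $b=h(a)\in B_\alpha$. In a chart, $h$ is continuous on a cell $C\in\alpha$. Some coordinate projection $\rho$ maps $C$ homeomorphically onto an open cell. Replacing $h$ by $h\circ(\rho_{|C})^{-1}\circ\rho$, we may assume that $h$ is continuous on an open definable $V\in\alpha$. The closed sets $x\le h(y)$ and $x\ge h(y)$ cover $V\times I$, so one of them belongs to $\xi$. Hence $K$ lies on one side of $b$.

This holds for all $b$, so Lemma \ref{acyclic}(1) applies to $K$. Skolem functions make $B_\alpha$ densely ordered, so a cut is adjacent to at most one element of $B_\alpha$. Thus $K$ has only one closed point.

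For $n>1$ write $p=p'\circ q$ with $q:Y\times I^n\to Y\times I^{n-1}$. Let $\eta$ be a closed point of $K$. Since $q$ is closed, every specialization of $q(\eta)$ over $\alpha$ lifts to a specialization of $\eta$ in $K$. So $q(\eta)$ is a closed point of $K_{p'}(q(\xi),\alpha)$. By induction there is only one such point, say $\lambda$. Then $\eta$ is the unique closed point of $K_q(\xi,\lambda)$.
\end{proof}

\section{Proper direct image}\label{direct}

In this section cartesian squares in $\Df$ are labeled as follows:
\begin{equation}\label{square}
\vcenter{\xymatrix{X'\ar[r]^{f'}\ar[d]_{g'}&Y'\ar[d]^g\\X\ar[r]^f&Y.}}
\end{equation}

\subsection{Extended summary}

We first prove base change for $Rf_*$ when $f$ is proper. For quasi-projective morphisms we then define $f_!$ as in \'etale cohomology: extension by zero followed by a derived direct image. Gluing over the charts of the source gives $f_!$ for all locally proper morphisms, so no global completion is needed.

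This reverses the order of \cite{ep}, where one starts from sections with proper support. Here the description by supports is a theorem, and it holds exactly when $\MM$ has definable Skolem functions. Finally we show that base change forces the sets $U^*$ of Lemma \ref{locproper} to be locally closed.

\subsection{Proper base change}

\begin{thm}\label{pbc}
Suppose that $f$ is proper in \eqref{square}. Then the canonical morphism
$$g^{-1}Rf_*F\to Rf'_*g'^{-1}F$$
is an isomorphism for every $F\in\der(X)$. Moreover, $(Rf_*F)_\alpha\simeq R\Gamma(f^{-1}(\alpha);F)$ for every $\alpha\in\tilde Y$.
\end{thm}

\begin{proof}
First let $f$ be the projection $p:Y\times I\to Y$. We claim that
\begin{equation}\label{stalk}
(Rp_*F)_\alpha\to R\Gamma(\Lambda_\alpha;F)
\end{equation}
is an isomorphism. By Lemma \ref{devissage} we may take $F=L_{\bar\xi}$. If $\alpha\notin\bar{p(\xi)}$, both sides vanish. Otherwise the map is $L\to R\Gamma(K_p(\xi,\alpha);L)$. This is an isomorphism by Proposition \ref{convex} and Lemma \ref{acyclic}.

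Let $\gamma\in\tilde{Y'}$ and $\alpha=g(\gamma)$. The map $r:\Lambda_\gamma\to\Lambda_\alpha$ induced by $g'$ restricts types to a smaller set of parameters. It is continuous, surjective and weakly increasing. By \eqref{stalk}, the stalk at $\gamma$ of the base change morphism is
$$R\Gamma(\Lambda_\alpha;G)\to R\Gamma(\Lambda_\gamma;r^{-1}G),\qquad G=F_{|\Lambda_\alpha}.$$
By Lemma \ref{devissage} on $\Lambda_\alpha$, it suffices to treat $G=L_K$, where $K$ is the closure of a point. Both $K$ and $r^{-1}(K)$ are nonempty, closed and convex, so Lemma \ref{acyclic} applies.

This proves base change for $p$. For closed immersions it is clear on stalks. By composition it holds for all projective morphisms.

Now let $f$ be proper. By Lemma \ref{devissage} we may again take $F=L_{\bar\xi}$. With $\pi$ and $\xi'$ as in Lemma \ref{chow}, we have $F=R\pi_*L_{\bar{\xi'}}$. Both $\pi$ and $f\circ\pi$ are projective, and base change for these two gives base change for $f$ on $F$.

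Finally, $f^{-1}(\alpha)$ is the intersection of the spectra of the sets $f^{-1}(C)$, $C\in\alpha$. For a sheaf $F$, Fact \ref{spectral}(2) and base change along $C\to Y$ give
$$H^k(f^{-1}(\alpha);F)=\varinjlim_CH^k(f^{-1}(C);F)=\varinjlim_CH^k(C;Rf_*F)=(R^kf_*F)_\alpha.$$
This proves the last assertion.
\end{proof}

\subsection{Construction of the six operations}

Let $\mathcal C$ be a category with finite limits. Call a class $E$ of morphisms \emph{geometric} if it contains the isomorphisms and is stable under composition, base change and passage to the diagonal.

A \emph{six-functor formalism} for $E$ is a lax symmetric monoidal functor from the category of correspondences $\mathrm{Corr}(\mathcal C,E)$ to presentable $\infty$-categories and colimit-preserving functors (\cite[Section 3]{hm}). It provides $\otimes$, functors $f^{-1}$ for all $f$, and functors $f_!$ for $f\in E$. These have right adjoints $\rh$, $Rf_*$ and $f^!$. It also provides coherent isomorphisms
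\begin{equation}\label{formulas}
(h\circ f)_!\simeq h_!f_!,\qquad g^{-1}f_!\simeq f'_!g'^{-1},\qquad f_!F\otimes G\simeq f_!(F\otimes f^{-1}G)
\end{equation}
for $f,h\in E$ and arbitrary $g$.

\begin{fact}\label{machine}
Let $X\mapsto\der(X)$, $f\mapsto f^{-1}$, be a functor from $\mathcal C^{\mathrm{op}}$ to presentably symmetric monoidal $\infty$-categories.
\begin{enumerate}
\item \textup{(\cite[Proposition 3.3.3]{hm}.)} Let $J,P\subseteq E_0$ be geometric classes such that every member of $E_0$ has the form $p\circ j$ with $p\in P$ and $j\in J$. Assume:
\begin{itemize}
\item[(a)] for $j\in J$, the functor $j^{-1}$ has a left adjoint $j_!$ satisfying base change and the projection formula;
\item[(b)] for $p\in P$, the right adjoint $Rp_*$ of $p^{-1}$ preserves colimits and satisfies base change and the projection formula;
\item[(c)] for the cartesian square formed by $j\in J$ and $p\in P$, the canonical map $j_!Rp'_*\to Rp_*j'_!$ is an isomorphism.
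\end{itemize}
Then $\der$ extends to a six-functor formalism for $E_0$ with $(p\circ j)_!\simeq Rp_*j_!$.
\item \textup{(\cite[Proposition 3.4.8, Theorem 3.4.11]{hm}; see also \cite[Proposition A.5.14]{mann}.)} Suppose given a six-functor formalism for $E_0$. Call a family $(u_i:U_i\to X)$ in $E_0$ a universal $!$-cover if, after any base change, the functors $(\bullet)^!$ identify $\der(X)$ with the limit of $\der$ over the \v Cech diagram of the family. Let $E\supseteq E_0$ be geometric. Assume that the source of each $f\in E$ has a universal $!$-cover with all $f\circ u_i\in E_0$. Then the formalism extends to $E$.
\end{enumerate}
\end{fact}

\begin{thm}\label{existence}
The categories $\der(X)$, with their usual inverse images and tensor products, carry a six-functor formalism on $\Df$ for the class of locally proper morphisms. If $f=p\circ i$ with $i$ an immersion and $p$ projective, then $f_!$ is extension by zero along $i$ followed by $Rp_*$.
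\end{thm}

\begin{proof}
Let $J$, $P$ and $E_0$ be the classes of open immersions, projective morphisms and quasi-projective morphisms. They are geometric. Taking the closure in $Y\times I^n$ gives the required factorizations.

Condition (a) is the usual behavior of extension by zero. Base change in (b) is Theorem \ref{pbc}. In the projection morphism
$$Rp_*F\otimes G\to Rp_*(F\otimes p^{-1}G),$$
both sides preserve colimits in $G$. So we may take $G=A_V$ with $V\subseteq Y$ open and definable. The morphism is then an isomorphism over $V$. Both sides vanish on $Y\setminus V$, by base change along $Y\setminus V\to Y$. The same argument, with $V$ the image of $j$, proves (c). We obtain a formalism for $E_0$.

Let $(U_i)$ be a finite cover of $X$ by open definable sets. For each finite intersection $U$ of the $U_i$, extension by zero identifies $\der(U)$ with the full subcategory of $\der(X)$ of complexes vanishing outside $\tilde U$. The \v Cech diagram of the functors $(\bullet)_!$ is thus the diagram of inclusions of these subcategories. Its diagram of right adjoints is that of the restriction functors. The limit of the latter is $\der(X)$, by descent for the open cover $(\tilde{U_i})$ of $\tilde X$.

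Such covers are stable under base change, so they are universal $!$-covers. Lemma \ref{locproper}(3) and Fact \ref{machine}(2) finish the proof.
\end{proof}

\begin{cor}[K\"unneth and universal coefficient formulas]
If $f$ and $g$ in \eqref{square} are locally proper, then for $F\in\der(X)$ and $G\in\der(Y')$ we have
$$(f\circ g')_!(g'^{-1}F\otimes f'^{-1}G)\simeq f_!F\otimes g_!G.$$
If $a_X:X\to\pt$ is locally proper, then $a_{X!}L_X\simeq a_{X!}A_X\otimes L$ for every complex $L$ of $A$-modules.
\end{cor}

\begin{proof}
By \eqref{formulas}, the left side of the first formula is $g_!(g^{-1}f_!F\otimes G)\simeq f_!F\otimes g_!G$. The second formula is the projection formula for $a_X$.
\end{proof}

\begin{prop}\label{amplitude}
If $f$ is locally proper and its fibers have dimension at most $d$, then $f_!$ has cohomological amplitude in $[0,d]$.
\end{prop}

\begin{proof}
Let $U_1,\dots,U_k$ be an atlas. Every complex has a finite filtration whose graded pieces are extended by zero from the sets $U_i\setminus\bigcup_{j<i}U_j$. So we may assume that $X$ is locally closed in $Y\times I^n$.

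By Theorem \ref{pbc}, $(f_!F)_\alpha$ is the cohomology of the extension by zero of $F$ on the closure $T$ of $f^{-1}(\alpha)$ in the fiber of $Y\times I^n\to Y$. Every point of $T$ is a specialization of a point of the pro-constructible set $f^{-1}(\alpha)$. Its dimension therefore lies between $\dim\alpha$ and $\dim\alpha+d$. So $T$ has Krull dimension at most $d$, and Fact \ref{spectral}(3) applies.
\end{proof}

\subsection{Comparison with sections with proper support}

Let $f:X\to Y$ be separated and locally proper. Let $p_1,p_2$ be the projections of $X\times_YX$, and let $\Delta$ be its diagonal, which is closed. The morphism
$$\epsilon:f^{-1}f_!F\simeq p_{2!}p_1^{-1}F\to p_{2!}\big((p_1^{-1}F)_\Delta\big)\simeq F$$
corresponds by adjunction to a natural morphism $\nu:f_!F\to Rf_*F$. We say that a closed definable $Z\subseteq X$ is \emph{proper over} an open definable $V\subseteq Y$ if $Z\cap f^{-1}(V)\to V$ is proper.

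\begin{prop}\label{nu}
If $F$ is supported on $\tilde Z$ and $Z$ is proper over $V$, then $\nu$ is an isomorphism over $V$. In particular, $f_!\simeq Rf_*$ when $f$ is proper.
\end{prop}

\begin{proof}
By Lemma \ref{devissage} on $\tilde Z$, we may take $F=L_{\bar\xi}$ with $\xi\in\tilde Z$. Lemma \ref{chow} for $Z\to Y$ gives a projective $\pi:X'\to Z\subseteq X$ and a point $\xi'$ over $\xi$. The morphism $h=f\circ\pi$ is quasi-projective, and over $V$ it is proper, hence projective.

Put $F'=L_{\bar{\xi'}}$ and $\beta=f(\xi)$. Then $F\simeq\pi_!F'$. Over $V$ we get
$$f_!F\simeq Rh_*F'=L_{\bar\beta},\qquad Rf_*F=L_{\bar\beta}.$$
If $\beta\notin\tilde V$, both vanish over $V$. Otherwise, a morphism between these two skyscrapers is an isomorphism as soon as it is one at $\beta$. The counit $f^{-1}Rf_*F\to F$ is an isomorphism at $\xi$. So it suffices to show that $\epsilon$ is an isomorphism at $\xi$.

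Let $r$ and $q$ be the projections of $W=X'\times_YX$ to $X'$ and $X$, and let $\Gamma\subseteq W$ be the graph of $\pi$. By \eqref{formulas}, the fiber of $\epsilon$ is
$$p_{2!}\big((p_1^{-1}F)_{(X\times_YX)\setminus\Delta}\big)\simeq q_!\big((r^{-1}F')_{W\setminus\Gamma}\big).$$
Over $f^{-1}(V)$ the morphism $q$ is projective. There, this object is the fiber of
$$Rq_*r^{-1}F'\to Rq_*\big((r^{-1}F')_\Gamma\big)=R\pi_*F'=F.$$
By Theorem \ref{pbc} for $h$ over $V$, this map is identified with the counit $f^{-1}Rf_*F\to F$. Its fiber vanishes at $\xi$, as required.
\end{proof}

The functor $f_{\wr}$ of \cite[Definition 3.1]{ep} sends a sheaf $F$ to the following subsheaf of $f_*F$. Its sections over an open definable $V$ are those whose support lies in a closed definable subset of $f^{-1}(V)$ which is proper over $V$.

For $\alpha\in\tilde Y$, let $\Phi_\alpha$ be the family of closed definable subsets of $X$ which are proper over some open $V\in\alpha$. It is stable under finite unions. Writing $\Gamma_ZF$ for the subsheaf of sections supported in $\tilde Z$, we have
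\begin{equation}\label{wr}
(f_{\wr}F)_\alpha=\varinjlim_{Z\in\Phi_\alpha}(f_*\Gamma_ZF)_\alpha.
\end{equation}

\begin{thm}\label{comparison}
The following are equivalent:
\begin{enumerate}
\item $\MM$ has definable Skolem functions.
\item $f_!\simeq Rf_{\wr}$ for every separated locally proper morphism $f$.
\item $g^{-1}Rf_{\wr}A_X\simeq Rf'_{\wr}A_{X'}$ for every square \eqref{square} of locally closed definable subsets of powers of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Fix $f$ as in (2) and $\alpha\in\tilde Y$.

\begin{clm}\label{claim}
For every sheaf $F$, the map $\varinjlim_{Z\in\Phi_\alpha}(f_!R\Gamma_ZF)_\alpha\to(f_!F)_\alpha$ is an isomorphism.
\end{clm}

Let $j_Z:X\setminus Z\to X$ be the inclusion. The cone of the map is the colimit of the complexes $(f_!Rj_{Z*}j_Z^{-1}F)_\alpha$. Its cohomology commutes with filtered colimits in $F$ and vanishes in negative degrees. By Lemma \ref{devissage} we may take $F=L_{\bar\xi}$.

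If $\xi\in\tilde Z$ for some $Z\in\Phi_\alpha$, the cone is zero. Suppose that there is no such $Z$. Then $Rj_{Z*}j_Z^{-1}F=F$ for all $Z\in\Phi_\alpha$, and we must show that $(f_!F)_\alpha=0$.

Take $\pi:X'\to X$ and $\xi'$ as in Lemma \ref{chow}. Regard $X'$ as a locally closed subset of $Y\times I^n$, with closed frontier $\partial=\bar{X'}\setminus X'$. Let $p:Y\times I^n\to Y$ be the projection and put $K=K_p(\xi',\alpha)$. Since $F\simeq\pi_!L_{\bar{\xi'}}$, Theorems \ref{existence} and \ref{pbc} give
$$(f_!F)_\alpha\simeq R\Gamma(K;L_{K\setminus\tilde\partial}).$$

The set $K$ meets $\tilde\partial$. Otherwise, by compactness there is a closed definable $Z'\subseteq\bar{X'}$ in $\xi'$ such that the open set $V=Y\setminus p(Z'\cap\partial)$ belongs to $\alpha$. Over $V$, the set $Z'\cap X'$ equals $Z'$ and so is projective. Its image $Z=\pi(Z'\cap X')$ is closed in $X$. Over $V$ this image is separated and universally closed. Hence $Z\in\Phi_\alpha$ and $\xi\in\tilde Z$, contrary to our assumption.

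By Proposition \ref{local}, $K$ has a unique closed point $\kappa$. It lies in every nonempty closed subset of $K$, and in particular in $K\cap\tilde\partial$. Its only open neighborhood is $K$, so $R\Gamma(K;\bullet)$ is the stalk at $\kappa$. Thus $(f_!F)_\alpha=0$, and the claim is proved.

\medskip
Now let $F$ be injective. Then $R\Gamma_ZF=\Gamma_ZF$ is flabby. By naturality of $\nu$ we have a commutative square
$$\xymatrix{\varinjlim_Z(f_!\Gamma_ZF)_\alpha\ar[r]\ar[d]_\nu&(f_!F)_\alpha\ar[d]^\nu\\ \varinjlim_Z(f_*\Gamma_ZF)_\alpha\ar[r]&(f_*F)_\alpha.}$$
The top arrow is an isomorphism by Claim \ref{claim}, and the left one by Proposition \ref{nu}. By \eqref{wr}, $f_!F$ is therefore a sheaf, and $\nu$ maps it isomorphically onto $f_{\wr}F$.

By Proposition \ref{amplitude}, $f_!$ is left $t$-exact. Hence $H^0f_!$ is left exact, and $\nu$ identifies it with $f_{\wr}$ on all sheaves. A left $t$-exact functor on $\der^+(X)$ which takes injectives to sheaves is the right derived functor of its $H^0$ (\cite[Theorem 1.3.3.2]{ha}, in dual form). So $f_!\simeq Rf_{\wr}$ on $\der^+(X)$. In particular $f_{\wr}$ has finite cohomological dimension. Both functors then have bounded amplitude on $\der(X)$, so they preserve the limits $F=\varprojlim\tau^{\ge-m}F$. This proves (2).

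By Theorem \ref{existence}, (2) implies (3).

Finally, suppose that (1) fails. Choosing one coordinate at a time, we see that some definable family of nonempty subsets of $M$ has no definable section. By cell decomposition there is a cell
$$X=\{(y,x)\in Y\times M:u(y)<x<v(y)\}$$
whose projection $f:X\to Y$ has no definable section. By compactness there is $\alpha\in\tilde Y$ such that $f$ has no definable section over any member of $\alpha$.

Let $Z$ be proper over $V\in\alpha$. Its fibers over $V$ are closed in $I$, so their minima give a section over $f(Z)\cap V$. This closed subset of $V$ is therefore not in $\alpha$. So $Z$ is empty over a neighborhood of $\alpha$. By \eqref{wr} we get $(f_{\wr}F)_\alpha=0$ for every sheaf $F$. Hence $(R^1f_{\wr}A_X)_\alpha=0$.

Take $g=f$, so that $X'=X\times_YX$ has coordinates $(y,x_1,x_2)$. Let $H_+$ and $H_-$ be the closed subsets $x_1\ge x_2$ and $x_1\le x_2$. There is an exact sequence
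\begin{equation}\label{halves}
0\to A_{X'}\to A_{H_+}\oplus A_{H_-}\to A_\Delta\to0.
\end{equation}
Consider a nonzero section of $A_{H_\pm}$ over the preimage of an open definable set. Its support contains a whole fiber of $H_\pm\to X$. This is a half-open interval, closed in the fiber of $f'$ but not in $I$. So $f'_{\wr}A_{H_\pm}=0$.

As $f'_{\wr}A_\Delta=A_X$, the sheaf $A_X$ injects into $R^1f'_{\wr}A_{X'}$. But $g^{-1}R^1f_{\wr}A_X$ vanishes at the points above $\alpha$, and such points exist. Thus (3) fails.
\end{proof}

\begin{nrmk}
In $(\mathbb Q,<)$ one can take $X=\{(y,x):0<x<y\}$ and $\alpha=0^+$. In the last part of the proof, $f^{-1}(\alpha)$ is a single cut $\xi$, adjacent to both $u(a)$ and $v(a)$. So $(f_!L_{\bar\xi})_\alpha$ is the fiber of the diagonal map $L\to L^2$, namely $L[-1]$. For injective $L$ the sheaf $L_{\bar\xi}$ is injective. Hence this $f_!$ is not the right derived functor of any left exact functor.
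\end{nrmk}

\subsection{Local properness is necessary}

The next result gives Theorem \ref{main}(2). It uses only a small part of a six-functor formalism.

\begin{thm}\label{optimal}
Let $E$ be a geometric class, either in $\Df$ or in its subcategory of spaces with charts in powers of $M$. Suppose that each $f:X\to Y$ in $E$ is assigned a functor $f_?:\der(X)\to\der(Y)$ with $f_?0=0$. Suppose that $\id_?\simeq\id$, that $(h\circ f)_?\simeq h_?f_?$, and that $g^{-1}f_?\simeq f'_?g'^{-1}$ for every square \eqref{square} with $f\in E$. Then every member of $E$ is locally proper.
\end{thm}

\begin{proof}
Let $f:X\to Y$ be in $E$ and let $\varphi:U\to I^n$ be a chart of $X$. (In the subcategory, read $M^n$ for $I^n$ throughout.) Identify $U$ with $U^*\subseteq P=Y\times I^n$. The morphism $q=f\times\id:X\times I^n\to P$ is in $E$. The graph $\Gamma$ of $\varphi$ is locally closed in $X\times I^n$. Put $G=q_?A_\Gamma$.

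Since $q(\Gamma)=U$, base change along $P\setminus U\to P$ shows that $G$ vanishes on $P\setminus U$.

The base change of $q$ along $U\to P$ is the projection $q_U:X\times_YU\to U$. The set $\Gamma$ pulls back to the image of its section $\delta:u\mapsto(u,u)$. This section is a base change of the diagonal of $f$, so it is an immersion and lies in $E$. By base change, $\delta_?A_U$ restricts to the constant sheaf on $\delta(U)$ and to zero on the complement. As $\delta(U)$ is locally closed, $\delta_?A_U\simeq A_{\delta(U)}$. Therefore
$$G_{|U}\simeq q_{U?}\delta_?A_U\simeq A_U.$$

In particular $G$ is a sheaf. Given $x\in U$, extend the germ of $1$ at $x$ to a section $s$ of $G$ on an open definable neighborhood $O$ of $x$ in $P$. After shrinking $O$, we have $s=1$ on $O\cap U$. The support of $s$ is then exactly $\tilde{O\cap U}$, and supports are closed. So $U^*$ is locally closed, and Lemma \ref{locproper} applies.
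\end{proof}

\subsection{Locally definable spaces}

A \emph{locally definable space} is given by an atlas as before, now allowed to be infinite. A morphism must send each chart into a finite union of charts, by a morphism of $\Df$. Subspaces are the subsets with definable trace on each chart. The spectrum is glued from the spectra of the charts, and $\der(X)$ is the derived category of sheaves on it.

We call a morphism \emph{locally proper} if its restriction to each chart is so. We call it \emph{proper} if over each chart of the target it is a proper morphism of $\Df$.

\begin{thm}
Statements (1) and (2) of Theorem \ref{main} hold for locally definable spaces.
\end{thm}

\begin{proof}
Define projective and quasi-projective morphisms by immersions into $Y\times I^n$, as before. Over a finite union of charts of $Y$ they are morphisms of $\Df$. Conditions (a)--(c) of Fact \ref{machine} are local on $Y$ and $Y'$, so they follow from the definable case.

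After any base change, the spectra of the members of an atlas still form an open cover. So an atlas is a universal $!$-cover, by the argument in Theorem \ref{existence}. Fact \ref{machine}(2) now gives the formalism. That $\nu$ is an isomorphism for proper $f$ can be checked over the charts of $Y$, where it is Proposition \ref{nu}. The proof of Theorem \ref{optimal} treats one chart at a time and applies unchanged.
\end{proof}

\section{Poincar\'e--Verdier duality}\label{duality}

Verdier duality is now formal. To compute $f^!$ for a submersion we do not look for covers by acyclic open sets, as is done in \cite[Section 4.2]{ep}. Instead we build the unit of the adjunction from the diagonal, following the method of \cite{zav} and \cite[Lecture V]{scholze}.

\subsection{Verdier duality}

\begin{thm}[Local and global Verdier duality]\label{verdier}
Let $f:X\to Y$ be locally proper, $F\in\der(X)$ and $G,G'\in\der(Y)$. Then
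$$Rf_*\rh(F,f^!G)\simeq\rh(f_!F,G),\qquad R\Ho(F,f^!G)\simeq R\Ho(f_!F,G).$$
Moreover $f^!\rh(G',G)\simeq\rh(f^{-1}G',f^!G)$, and $f^!Rg_*\simeq Rg'_*f'^!$ for every square \eqref{square}.
\end{thm}

\begin{proof}
By the projection formula, both sides of the first isomorphism represent the functor $C\mapsto\Ho(f_!(F\otimes f^{-1}C),G)$. The second follows by taking global sections. The last two come from the projection and base change formulas by passing to right adjoints.
\end{proof}

\subsection{Orientation and duality}

Call $f:X\to Y$ a \emph{submersion of relative dimension $n$} if $X$ has a finite cover by open definable sets, each isomorphic over $Y$ to an open definable subset of $Y\times M^n$. Submersions are locally proper. Those with $Y=\pt$ are the definable manifolds of dimension $n$.

\begin{thm}\label{poincare}
Let $f$ be a submersion of relative dimension $n$. Then $f^!A_Y\simeq\mathcal Or_f[n]$, where $\mathcal Or_f$ is a sheaf isomorphic to the constant sheaf $A$ on each member of a cover as above. For every $G\in\der(Y)$, the canonical morphism
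$$f^{-1}G\otimes f^!A_Y\to f^!G$$
is an isomorphism.
\end{thm}

\begin{proof}
We have $j^!=j^{-1}$ for open immersions, and the canonical morphism is compatible with composition. So it suffices to treat the projection $p:Y\times M\to Y$, and to show for it that $p^!A_Y\simeq A[1]$ and that the canonical morphism is invertible.

Embed $Y\times M$ in $Y\times I$. By \eqref{stalk} and Lemma \ref{acyclic}, $p_!A$ is the fiber of the diagonal map $A_Y\to A_Y^2$. Fix an isomorphism $p_!A[1]\simeq A_Y$. Put $\mathcal L=p_![1]$ and $\mathcal R=p^{-1}$. The projection formula gives an isomorphism $\varepsilon:\mathcal L\mathcal R\to\id$.

Let $q_1,q_2:Y\times M^2\to Y\times M$ be the projections. Define $H_\pm$ and $\Delta$ in $Y\times M^2$ as in \eqref{halves}, and put $N=A_{H_+}\oplus A_{H_-}$. Each fiber of $q_i:H_\pm\to Y\times M$ is a closed interval of $I$ with one endpoint removed. By \eqref{stalk} and Lemma \ref{acyclic},
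$$q_{1!}N=q_{2!}N=0.$$
The boundary map $A_\Delta\to A[1]$ of \eqref{halves} induces a natural morphism
$$\eta_F:F\simeq q_{1!}(q_2^{-1}F\otimes A_\Delta)\to q_{1!}q_2^{-1}F[1]\simeq\mathcal R\mathcal LF,$$
whose fiber is $C(F)=q_{1!}(q_2^{-1}F\otimes N)$. Since $p\circ q_1=p\circ q_2$, the projection formula gives
$$p_!C(F)\simeq p_!(F\otimes q_{2!}N)=0,\qquad C(p^{-1}G)\simeq p^{-1}G\otimes q_{1!}N=0.$$
So $\mathcal L\eta_F$ and $\eta_{\mathcal RG}$ are isomorphisms for all $F$ and $G$.

Consider the maps $u\mapsto\varepsilon_G\circ\mathcal Lu$ and $v\mapsto\mathcal Rv\circ\eta_F$ between $\Ho(F,\mathcal RG)$ and $\Ho(\mathcal LF,G)$. By naturality their two composites are
$$u\mapsto(\mathcal R\varepsilon_G\circ\eta_{\mathcal RG})\circ u,\qquad v\mapsto v\circ(\varepsilon_{\mathcal LF}\circ\mathcal L\eta_F).$$
Both are bijective. Hence $\varepsilon$ is the counit of an adjunction, and $p^!G\simeq p^{-1}G[1]$. By construction $\varepsilon_G$ is $\id_G\otimes\varepsilon_{A_Y}$ under the projection formula. So this isomorphism is the canonical morphism of the statement.
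\end{proof}

This completes the proof of Theorem \ref{main}. Combining Theorems \ref{verdier} and \ref{poincare} for $a_X:X\to\pt$, we obtain:

\begin{cor}[Poincar\'e duality]
Let $X$ be a definable manifold of dimension $n$ in an arbitrary o-minimal structure. Put $\mathcal Or_X=\mathcal Or_{a_X}$. For every $F\in\der(X)$,
$$R\Ho(F,\mathcal Or_X)[n]\simeq R\Ho(a_{X!}F,A).$$
In particular, if $A$ is a field, then $H^k(X;\mathcal Or_X)$ is the dual of $H^{n-k}(a_{X!}A_X)$.
\end{cor}

If $X$ is Hausdorff and $\MM$ has definable Skolem functions, then by Theorem \ref{comparison} the complex $a_{X!}F$ is the cohomology of $F$ with definably compact supports.

\end{document}
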